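\documentclass[twoside,10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StMod}{StMod}
\newcommand{\Tate}{\widehat{\Ext}}
\newcommand{\HH}{H\!H}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
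\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher multiplications and models of the stable module category]{Higher multiplications in Tate cohomology\\ and models of the stable module category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $k$ be an algebraically closed field whose characteristic $p$ divides $|G|$. The canonical class of Benson, Krause and Schwede records the first of infinitely many higher multiplications $m_3,m_4,\dots$ in Tate cohomology. We prove that two of them determine all the others: for every $G$, the $k$-linear dg enhancement of the stable module category is determined by the cup product, $m_3$ and $m_4$ on an explicit finite set of modules. For $2$-groups, the cup product and the canonical class suffice.

The triangulated structure does not suffice. We show that the stable module category of every such $G$ has an exotic model. For many groups, including $C_p\times C_p$ with $p\geq7$, there are exotic $k$-linear models, and there can be infinitely many.
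\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite group $G$ of order divisible by $p$. The Tate cohomology algebra $\hat H^*(G)$ is the cohomology of a dg algebra, so it carries higher multiplications $m_3,m_4,\dots$. The meaning of the first of these is explained by a theorem of Benson, Krause and Schwede.

\begin{theorem}\cite{bks}
Let $\A$ be a dg algebra over $k$, and let $\gamma_\A\in\HH^{3,-1}H^*\A$ be the class of $m_3$. A graded $H^*\A$-module $X$ is a direct summand of the cohomology of a dg module if and only if $\gamma_\A$ maps to zero in $\Ext^{3,-1}_{H^*\A}(X,X)$.
\end{theorem}

The image of $\gamma_\A$ in $\Ext^{3,-1}(X,X)$ is described in \cite{bks} purely in terms of the triangulated category of dg modules. Langer \cite{langer} showed that, for generalized quaternion groups of order at least $16$, the canonical class of $\hat H^*(G)$ is non-zero although all these images vanish. Two questions lie behind this example. Does the triangulated category $\stmod kG$, with all its modules and all its Massey products, determine the higher multiplications? If not, how many of them have to be known in order to determine the rest?

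We answer both questions for all finite groups, the second by a bound which is independent of the group. A \emph{model} of a triangulated category is a stable $\infty$-category whose homotopy category is triangle equivalent to it. A \emph{linear model} is a pretriangulated dg category over $k$ whose homotopy category is $k$-linearly triangle equivalent to it. Complete resolutions form the standard model $\C(kG)$ of $\stmod kG$. We say that two dg categories over $k$ \emph{agree to order $n$} if they have minimal $A_\infty$-models on the same graded category with the same $m_2,\dots,m_n$. Agreement to order $3$ means that the cohomology categories and the canonical classes correspond.

\begin{theorem}\label{thm:determined}
There is a finite set $\M$ of finitely generated $kG$-modules, generating $\stmod kG$, with the following property. Let $\C_\M\subset\C(kG)$ be the full dg subcategory on $\M$.
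\begin{itemize}
\item[(i)] Every dg category over $k$ which agrees with $\C_\M$ to order $4$ is quasi-equivalent to $\C_\M$.
\item[(ii)] If $p=2$ and $G$ has a central involution, then agreement to order $3$ is enough.
\end{itemize}
In particular, a linear model of $\stmod kG$ which agrees with the standard one to the stated order is quasi-equivalent to it.
\end{theorem}

\begin{corollary}\label{cor:gamma}
Let $p=2$, and let $G$ be a non-trivial $2$-group or any other finite group with a central involution. There is a generator $M$ of $\stmod kG$ whose endomorphism dga is determined, up to quasi-isomorphism over $k$, by the algebra $\Tate{}^*_{kG}(M,M)$ and its canonical class.
\end{corollary}

The first question has a negative answer for every group.

\begin{theorem}\label{thm:exotic}
There is a quasi-Frobenius ring $L_1$ of characteristic $p^2$ with triangle equivalences
\[ \StMod kG\simeq\StMod L_1,\qquad \stmod kG\simeq\stmod L_1, \]
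such that the standard models of $\StMod L_1$ and $\stmod L_1$ are not equivalent, as $\infty$-categories, to linear ones. Thus no non-zero stable module category of a finite group has a unique model.
\end{theorem}

For many groups the answer remains negative within the linear setting of Theorem~\ref{thm:determined}.

\begin{theorem}\label{thm:linear}
Let $q$ be a power of $p$, and let $C_q$ be cyclic of order $q$.
\begin{itemize}
\item[(i)] Suppose that $q\geq7$ and that there is a homomorphism $G\to C_q\times C_q$ which is surjective on some abelian subgroup. Then $\stmod kG$ has a linear model which is not quasi-equivalent to the standard one.
\item[(ii)] If $q\geq9$ and $G=C_q\times C_q\times C_q$, then $\stmod kG$ has infinitely many quasi-equivalence classes of linear models.
\end{itemize}
\end{theorem}

The closest precursor of Theorem~\ref{thm:determined} is due to Muro \cite{muro}. Over a perfect field, an idempotent complete Hom-finite triangulated category with finitely many indecomposables has at most one linear model. His method was extended to categories with a $d\mathbb Z$-cluster tilting object by Jasso and Muro \cite{jm}. Muro's theorem covers groups with cyclic Sylow $p$-subgroups. Together with Theorem~\ref{thm:linear}, it shows that for $p\geq7$ the stable category of an abelian $p$-group has a unique linear model exactly when the group is cyclic. Theorem~\ref{thm:determined} needs no assumption on the representation type. Its proof reconstructs the group algebra from filtered objects, following the programme of Rickard and Rouquier \cite{rr}, who recovered the associated graded algebra from the triangulated structure and the simple modules.

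Theorem~\ref{thm:exotic} contrasts with Schwede's rigidity theorem for the stable homotopy category \cite{schwede}. For $G=C_2$ it is, up to the choice of ground field, the example of $\mathbb Z/4$ and $\mathbb F_2[x]/x^2$ from the family studied by Schlichting \cite{schlichting} and by Dugger and Shipley \cite{ds}. Other categories with several linear models were found in \cite{rv,rsv}. In \cite{rv} they come from Hochschild classes of function fields, and cocycles on field extensions were used earlier to construct self-injective algebras in \cite{oty}. We borrow this idea. What makes it applicable to group algebras over an algebraically closed field is that the function field enters only as the coefficient field of a family of representations.

The remainder of this section fixes terminology. Section~\ref{sec:reconstruction} proves Theorem~\ref{thm:determined} and Corollary~\ref{cor:gamma}. Section~\ref{sec:comparison} gives a way of changing a ring without changing its triangulated stable category. In Section~\ref{sec:exotic} we deduce Theorems~\ref{thm:exotic} and~\ref{thm:linear} from it. We do not know whether order $3$ suffices in Theorem~\ref{thm:determined} for all groups, and we do not classify the groups with a unique linear model.

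\subsection{Notations and conventions}
Modules are right modules, and complexes are graded cohomologically. We write $\varepsilon:kG\to k$ for the augmentation, $\lambda:kG\to k$ for the coefficient of the identity element, and $N=\sum_{g\in G}g$. Thus $\lambda(Na)=\varepsilon(a)$. If $I$ is a two-sided ideal of a symmetric algebra with symmetrizing form $\lambda$, then its orthogonal $I^\perp$ with respect to $\lambda(ab)$ is both its left and its right annihilator.

\subsection{Tate cohomology}\label{ss:tate}
Let $L$ be a quasi-Frobenius ring. Taking cycles in any fixed degree identifies the homotopy category of acyclic complexes of free $L$-modules with the stable category $\StMod L$ of all modules. In particular, a chain map between such complexes which vanishes in one degree is null-homotopic. The acyclic complexes of finitely generated free modules form a dg category $\C(L)$ with homotopy category $\stmod L$. We represent a module $X$ by a complete resolution $P$ with $X=\coker(P^{-1}\to P^0)$.

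If $L$ is a finite-dimensional self-injective $k$-algebra, let $\D(L)$ be the dg version of $D^b(\operatorname{mod}L)$. Then $\C(L)$ is the dg quotient of $\D(L)$ by the perfect complexes \cite{rickard,drinfeld}. If $L$ is symmetric, Tate duality is given by the perfect pairing $(c,h)\mapsto\Tr(ch)=\Tr(hc)$ between $\Tate{}^0(X,X)$ and $\Tate{}^{-1}(X,X)$, where
\begin{equation}\label{eq:trace}
\Tr(h)=\lambda\bigl(\tr(d\circ h:P^0\to P^0)\bigr)
\end{equation}
for a cocycle $h$ of degree $-1$. The formula shows that $\Tr$ is \emph{additive}: if $h$ preserves a degreewise split filtration of $P$ with acyclic subquotients, then $\Tr(h)$ is the sum of the traces on the subquotients.

\subsection{Higher multiplications}\label{ss:ainfty}
We refer to \cite{lh} and \cite[Chapter~I]{seidel} for $A_\infty$-categories. Minimal models, and functors between them, can be chosen strictly unital.

Suppose that in a strictly unital minimal $A_\infty$-category the only morphisms of degree $0$ are the scalar multiples of identities. Then the morphisms of non-negative degree form an $A_\infty$-subcategory, which we call the \emph{non-negative part}. Indeed, $m_r$ takes arguments of positive degree to an element of degree at least $2$, and for $r\geq3$ it vanishes when an argument is an identity. For the same reason, strictly unital functors between such categories restrict to the non-negative parts.

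Let $X_0,\dots,X_e$ be objects of a minimal $A_\infty$-category $H$. Their iterated extensions, with $X_0$ on top, are represented by twisted complexes
\[ T=(X_0\oplus\dots\oplus X_e,\delta),\qquad \delta=(\delta_{ij})\in\bigoplus_{i<j}H^1(X_i,X_j),\qquad \sum_r m_r(\delta,\dots,\delta)=0. \]
The operations between twisted complexes are obtained by inserting copies of $\delta$ into the $m_r$ in all possible ways. We write $d$ for the resulting differential and use juxtaposition for the binary product. The filtration preserving endomorphisms of $T$ are modelled by
\[ E(T)=\bigoplus_{i\leq j}H^*(X_i,X_j). \]
The \emph{diagonal components} $a_i\in H^*(X_i,X_i)$ of $a\in E(T)$ are multiplicative in $a$, and they vanish on coboundaries.

Now let $m$ and $m'$ be two minimal structures on $H$. Suppose that $f=(f_1=\id,f_2,\dots)$ satisfies those equations for an $A_\infty$-functor from $m$ to $m'$ which have at most $n$ arguments. For $e\leq2\leq n$, which is all we need, $\delta'=\delta+f_2(\delta,\delta)$ defines a twisted complex $T'$ for $m'$. Inserting copies of $\delta$ into $f$ gives maps $\phi_1,\phi_2,\dots$. Each functor equation for $\phi$ is a sum of functor equations for $f$ with copies of $\delta$ inserted. Hence:
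\begin{equation}\label{eq:count}
\parbox{0.8\textwidth}{wherever at most $e$ copies of $\delta$ can be inserted, $\phi$ satisfies the functor equations with at most $n-e$ arguments.}
\end{equation}
The map $\phi_1$ is unitriangular, hence bijective. On $E(T)$ we have $\phi_1(a)_i=a_i$ and $\phi_2(a,b)_i=f_2(a_i,b_i)$.

\section{Reconstruction from the higher multiplications}\label{sec:reconstruction}
Let $L$ be the product of the non-semisimple blocks of $kG$, with radical $J$. This is a symmetric algebra with the same stable category as $kG$. Put $\C=\C(L)$ and $\D=\D(L)$.

\subsection{The choice of modules}
We cut $L$ into three pieces, each so small that its homomorphisms survive in the stable category. Choose a two-sided ideal $I$ which is maximal subject to $I^2=0$. Then $I\subset I^\perp$, and we put
\[ M_0=L/I^\perp,\qquad M_1=I^\perp/I,\qquad M_2=I. \]
Call a finitely generated module \emph{small} if it is annihilated by $I^\perp$.

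\begin{proposition}\label{prop:small}
\begin{itemize}
\item[(i)] The simple modules and $M_0,M_1,M_2$ are small.
\item[(ii)] No non-zero map between small modules factors through a projective module. The same holds for maps $M_0\to I^\perp$ and $L/I\to M_2$.
\end{itemize}
\end{proposition}
\begin{proof}
Both $I$ and the socle $J^\perp$ lie in $J$, so $(I+J^\perp)^2=0$. By maximality $J^\perp\subset I$, that is, $I^\perp\subset J$. So simple modules are small, and $M_0$ and $M_2$ clearly are.

The form $\lambda(ab)$ is non-degenerate on $M_1$. For any sub-bimodule $V\subset M_1$, the preimage of $V\cap V^\perp$ is an ideal contained in its own annihilator. Hence $V\cap V^\perp=0$. So $M_1$ is a semisimple bimodule, and $M_1J=0$. This proves (i).

Let $X$ and $Y$ be annihilated by ideals $\mathfrak a$ and $\mathfrak b$ with $\mathfrak a^\perp\subset\mathfrak b$. A map from $X$ to a free module $F$ has image in $F\mathfrak a^\perp$, and every map $F\to Y$ vanishes on this submodule. Apply this to the pairs $(I^\perp,I^\perp)$, $(I^\perp,I)$ and $(I,I^\perp)$.
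\end{proof}

Let $\M$ be the finite set obtained from the simple modules and $M_0,M_1,M_2$ by closing under $X\mapsto XJ$ and $X\mapsto X/XJ$. Its members are small. Let $H$ be the graded category with objects $\M$ and $H^*(X,Y)=\Tate{}^*_L(X,Y)$. By Proposition~\ref{prop:small}, we have $H^i(X,Y)=\Ext^i_L(X,Y)$ for all $i\geq0$.

For the rest of the section, let $\B$ be a dg category which agrees with $\C_\M$ to order $n\geq3$. Let $\C'=\per\B$ be the dg category of perfect $\B$-modules, and write $X'\in\C'$ for the object corresponding to $X\in\M$.

\subsection{Lifting to non-negative degrees}
Let $\D'$ be the pretriangulated hull of the non-negative part of a strictly unital minimal model of the objects $S'$, where $S$ runs through the simple modules. It comes with a functor $Q':\D'\to\C'$. Let $\F$ be the closure of the objects $S'$ under extensions in $H^0\D'$. These objects generate, have no morphisms of negative degree, and have only scalar endomorphisms in degree $0$. Therefore $\F$ is the heart of a bounded $t$-structure, and it is a length category whose simple objects are the $S'$ \cite[\S3.2]{rr}.

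For $X,Y\in\F$, the cone of $\D'(X,Y)\to\C'(Q'X,Q'Y)$ has cohomology only in negative degrees. This holds for simple objects by construction, and it is preserved by extensions. Thus
\begin{equation}\label{eq:Q}
\text{on $\F$, the functor $Q'$ is surjective on $\Hom^0$ and bijective on $\Hom^i$ for $i\geq1$.}
\end{equation}

\begin{proposition}\label{prop:lift}
The objects $X'$, $X\in\M$, lift to objects of $\F$ between which $Q'$ is also bijective on $\Hom^0$.
\end{proposition}
\begin{proof}
Semisimple modules lift to the corresponding direct sums. For any other $X$, put $X_0=X/XJ$ and $X_1=XJ$, and let $\delta\in H^1(X_0,X_1)$ be the class of $X$.

Take minimal models of $\C_\M$ and $\B$ with the same $m_2$ and $m_3$, and let $U=(X_0\oplus X_1,\delta)$. In the first model there is a cocycle $u:X\to U$ which induces isomorphisms on $H^*\Hom(Y,-)$ for all $Y\in\M$. This assertion involves only $m_2$ and $m_3$, so it holds in the second model too. Hence $X'$ is the extension of $X_0'$ by $X_1'$ with class $\delta$. By \eqref{eq:Q} and induction on the Loewy length, we can lift $X'$ to the corresponding extension in $\F$.

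Let $h(X,Y)$ be the dimension of $\Hom^0$ between the lifts. The long exact sequences and \eqref{eq:Q} give
\begin{align*}
h(Y,X)&=h(Y,X_0)+h(Y,X_1)-\rk\bigl(\delta_*:H^0(Y,X_0)\to H^1(Y,X_1)\bigr),\\
h(X,Y)&=h(X_0,Y)+h(X_1,Y)-\rk\bigl(\delta^*:H^0(X_1,Y)\to H^1(X_0,Y)\bigr).
\end{align*}
The numbers $\dim\Hom_L(X,Y)$ satisfy the same recursion and have the same values on semisimple modules. So $h(X,Y)=\dim H^0(X,Y)$, and the surjection in \eqref{eq:Q} is bijective.
\end{proof}

We denote the lifts by $X'$ as well. On minimal models, $Q'$ gives an $A_\infty$-functor $H^{\geq0}\to H$ whose linear term is the inclusion. Extend its higher terms by zero to all of $H$, and pull back the structure of $H$ along the resulting formal diffeomorphism. We obtain a minimal model $(H,m')$ of $\B$ in which $H^{\geq0}$ is an $A_\infty$-subcategory. This subcategory models the lifts in $\D'$, and its inclusion represents $Q'$. In the same way we choose a minimal model $(H,m)$ of $\C_\M$ adapted to $\D\to\C$.

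By hypothesis there is a family $f=(\id,f_2,\dots)$ which satisfies the functor equations from $m$ to $m'$ with at most $n$ arguments. We fix it. It need not preserve $H^{\geq0}$, because $f_2$ maps $H^0\otimes H^0$ to $H^{-1}$. The next step controls this defect.

\subsection{The vanishing of a Hochschild class}
Both $m_3$ and $m_3'$ vanish on arguments of degree $0$, since their values have degree $-1$ and lie in $H^{\geq0}$. Therefore $f_2$ restricts to a Hochschild $2$-cocycle on $B_X=\End_L(X)$ with values in $H^{-1}(X,X)$.

\begin{proposition}\label{prop:vanish}
If $n\geq4$, this cocycle is a coboundary for every $X\in\M$.
\end{proposition}
\begin{proof}
By Tate duality we may regard its class as an element $\omega_X\in\HH^2(B_X,B_X^*)$, represented by $(a,b)\mapsto\bigl(c\mapsto\Tr(cf_2(a,b))\bigr)$. If $X$ is semisimple, then $B_X$ is separable and $\omega_X=0$. Otherwise let $X_0=X/XJ$ and $X_1=XJ$. By induction on the Loewy length, it suffices to show that $\omega_X$ is the sum of the pullbacks of $\omega_{X_0}$ and $\omega_{X_1}$ along the ring maps $B_X\to B_{X_i}$.

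Choose a twisted complex $U=(X_0\oplus X_1,\delta)$ and a cocycle $u:X\to U$ which is an isomorphism in $H^0\D$. Let $\mathcal E$ be the $A_\infty$-category with objects $X$, $U$ and morphism complexes $H^*(X,X)$, $\Hom(X,U)$ and $E(U)$, with no morphisms from $U$ to $X$. Define $\mathcal E'$ in the same way using $m'$. At most one $\delta$ can be inserted into a string of morphisms in $\mathcal E$. By \eqref{eq:count}, $\phi:\mathcal E\to\mathcal E'$ satisfies the equations with at most three arguments.

Every endomorphism of $X$ preserves $XJ$. So in each of the three complexes of $\mathcal E$, the cocycles of degree $0$ form a copy of $B_X$. Since $B_X$ embeds in the stable endomorphism ring, none of them is a non-zero coboundary. Thus $d$ vanishes in degree $-1$. The same is true in $\mathcal E'$, because $\phi_1$ is an isomorphism of complexes.

The ternary operations of $\mathcal E$ and $\mathcal E'$ vanish on arguments of degree $0$, again because $H^{\geq0}$ is closed under all operations. The equation with three arguments therefore says that $\theta=\phi_1^{-1}\phi_2$ is a Hochschild $2$-cocycle of the category $H^0\mathcal E$ with values in $H^{-1}\mathcal E$.

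For $a\in B_X$, let $a_U\in H^0E(U)$ be defined by $a_Uu=ua$, and put $g(a)=\theta(a_U,u)-\theta(u,a)$. The alternating sum of the cocycle relations for $(a_U,b_U,u)$, $(a_U,u,b)$ and $(u,a,b)$ is
\[ \theta(a_U,b_U)u-uf_2(a,b)=a_Ug(b)-g(ab)+g(a)b. \]
So $f_2$ is cohomologous on $B_X$ to $u^{-1}\theta(a_U,b_U)u$. The diagonal components of $\theta(a_U,b_U)$ are the $f_2(a_i,b_i)$. By additivity of the trace \eqref{eq:trace},
\[ \Tr\bigl(c\,u^{-1}\theta(a_U,b_U)u\bigr)=\Tr\bigl(c_0f_2(a_0,b_0)\bigr)+\Tr\bigl(c_1f_2(a_1,b_1)\bigr), \]
as required.
\end{proof}

\subsection{Recovering the group algebra}
Represent the filtered module $L\supset I^\perp\supset I$ by a twisted complex $T=(M_0\oplus M_1\oplus M_2,\delta)$ over $(H^{\geq0},m)$. The filtration consists of two-sided ideals, so the algebra $Z^0E(T)$ of its filtration preserving endomorphisms is $L$. The corresponding twisted complex $T'$ over $(H^{\geq0},m')$ is an object of $\F$, and $Z^0E(T')$ is a subalgebra of $\End_\F(T')$.

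If $p=2$ and $z\in G$ is a central involution, then $L=kG$, and we choose $I=(1+z)kG$. In this case $I^\perp=I$, so $I$ is maximal, $M_1=0$, and multiplication by $1+z$ identifies $M_0$ with $M_2$.

\begin{proposition}\label{prop:algebra}
Assume that $n\geq4$, or that $p=2$ and $I=(1+z)kG$. Then there is an isomorphism of algebras $\psi:L\to Z^0E(T')$ which preserves diagonal components.
\end{proposition}
\begin{proof}
At most two copies of $\delta$ can be inserted, and at most one if $M_1=0$. In both cases \eqref{eq:count} shows that $\phi_1:E(T)\to E(T')$ is an isomorphism of complexes and that, for $a,b\in L$,
\begin{equation}\label{eq:defect}
\phi_1(a)\phi_1(b)-\phi_1(ab)=\pm d\phi_2(a,b),
\end{equation}
with a fixed sign depending on conventions.

Let $h\in E(T')$ have degree $-1$ and zero diagonal components. Then
\[ dh=\pm\delta_{12}h_{01}\pm h_{12}\delta_{01}\in H^0(M_0,M_2). \]
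The first term becomes stably zero after composition with $M_2\to I^\perp$, and the second after composition with $L/I\to M_0$. Both terms therefore vanish by Proposition~\ref{prop:small}(ii). So $d$ induces a map
\[ \bar d:\bigoplus_iH^{-1}(M_i,M_i)\longrightarrow Z^0E(T'). \]
By the Leibniz rule this is a map of $Z^0E(T')$-bimodules, where the action on the source is through diagonal components. The image of $\bar d$ has zero diagonal components, so it has square zero.

Suppose that $n\geq4$. The diagonal components of $\phi_2(a,b)$ are the $f_2(a_i,b_i)$. By Proposition~\ref{prop:vanish}, the right hand side of \eqref{eq:defect} is
\[ \bar d\bigl(ag(b)-g(ab)+g(a)b\bigr) \]
for a linear map $g$ which depends only on diagonal components. Then $\psi=\phi_1-\bar dg$ is multiplicative and preserves diagonal components. If $\psi(a)=0$, then the diagonal components of $a$ vanish, so $g(a)=0$ and $a=0$. Comparing dimensions, we see that $\psi$ is bijective.

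In the second case put $X=M_0=M_2$. The class $\delta\in H^1(X,X)$ is invertible, because $L$ is projective. The two diagonal components of $a\in L$ are equal, and they run through all of $H^0(X,X)$. The equation $da=0$ thus shows that $\delta$ commutes with $H^0(X,X)$, and hence with $H^{-1}(X,X)=H^0(X,X)\delta^{-1}$. The two diagonal components of $\phi_2(a,b)$ are the same element $h$, and $\bar d(h,h)=\delta h+h\delta=0$. So we can take $\psi=\phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:determined}]
For $X\in\M$, the complexes $\Hom(T,X)$ and $\Hom(T',X)$, formed over $(H,m)$ and $(H,m')$, are isomorphic by \eqref{eq:count}. The first is acyclic, and its cocycles of degree $0$ are $\Hom_L(L,X)$. It follows that
\[ Q'T'\cong0,\qquad \dim\Hom_\F(T',X')=\dim X. \]
By \eqref{eq:Q}, we have $\Hom^i_{\D'}(T',Y)=0$ for all $i\neq0$ and $Y\in\F$. Moreover, $T'$ maps onto every simple object. Thus $T'$ is a projective generator of $\F$, and
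\[ \dim\End_\F(T')=\sum_i\dim M_i=\dim L. \]
Proposition~\ref{prop:algebra} now gives $\End_\F(T')\cong L$.

Consider the functor $\Psi=\mathrm{RHom}(T',-):\D'\to\D$. It restricts to an equivalence $\F\to\operatorname{mod}L$. By dimension shifting along epimorphisms from sums of copies of $T'$, it is bijective on all groups $\Hom^i$ between objects of $\F$. So $\Psi$ is a quasi-equivalence.

For $X\in\M$, the inclusion $H^0(M_0,X)\subset\Hom_\F(T',X')$ is an equality, as both sides have dimension $\dim X$. The algebra $L$ acts on it through the diagonal component at $M_0$, which $\psi$ preserves. Hence $\Psi(X')\cong X$.

The functor $Q'\Psi^{-1}$ annihilates $L$, so it induces a functor $\C\to\C'$ on the dg quotient. By \eqref{eq:Q}, this is bijective on $\Ext^1$ between any two finitely generated modules. Every morphism group of $\stmod L$ is of this form, so the functor is fully faithful. It takes $X$ to $X'$ for all $X\in\M$, and so it restricts to a quasi-equivalence $\C_\M\simeq\B$. The last assertion of the theorem follows because $\M$ contains the simple modules.
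\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
Take $M=\bigoplus_{X\in\M}X$, and let $\A'$ be a dg algebra with the same cohomology and canonical class as the endomorphism dga of $M$. The projections onto the summands $X$ split in $\per\A'$. Let $\B$ be the full dg subcategory on their images. Hochschild cohomology of a graded category does not change on adjoining finite sums and summands, and canonical classes are compatible with restriction to full subcategories. So $\B$ agrees with $\C_\M$ to order $3$, and Theorem~\ref{thm:determined}(ii) applies.
\end{proof}

\section{Comparison of stable module categories}\label{sec:comparison}
Let $\tilde K$ be a ring, not necessarily commutative, with a central element $\epsilon$ whose annihilator is $\epsilon\tilde K$ and such that $K=\tilde K/\epsilon$ is a field. With a central variable $t$, put
\[ R=K[t]/t^2,\qquad \tilde R=\tilde K[t]/t^2,\qquad \hat R=K[t]/t^3. \]
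We shall see that $R$-complexes which lift to $\hat R$ also have very simple lifts to $\tilde R$, and that the same is true of triangles.

\subsection{Standard complexes}
Call a complex of $\tilde K$-modules \emph{split} if it is isomorphic to a direct sum of shifts of $\tilde K$ and of $\tilde K\xrightarrow{1}\tilde K$. Call a complex of $\tilde R$-modules \emph{standard} if it is isomorphic to a direct sum of shifts of
\[ \tilde R,\qquad \tilde R\xrightarrow{\,1\,}\tilde R,\qquad \tilde R\xrightarrow{\,t\,}\tilde R. \]
Over a local ring with nilpotent maximal ideal, every complex of free modules is the sum of a minimal complex and of cones of identity maps. A homotopy equivalence between minimal complexes is an isomorphism. Hence, among complexes of free modules, being split and being standard are invariant under homotopy equivalence.

\begin{proposition}\label{prop:standard}
\begin{itemize}
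\item[(i)] Every chain map between the reductions modulo $\epsilon$ of two standard complexes lifts to a chain map.
\item[(ii)] Every chain map between the reductions of two split complexes lifts to a chain map with split cone.
\item[(iii)] Let $f:X\to Y$ be the reduction to $R$ of a chain map between complexes of free $\hat R$-modules. Then $f$ lifts to a chain map $\tilde f:\tilde X\to\tilde Y$ over $\tilde R$ such that $\tilde X$, $\tilde Y$ and the cone of $\tilde f$ are standard.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Choose a set-theoretic section $K\to\tilde K$ with $0\mapsto0$. Applied to coefficients, it gives a section $R\to\tilde R$ which commutes with multiplication by $0$, $1$ and $t$. In standard bases, each equation defining a chain map has the form $\alpha x=\beta y$, where $x,y$ are matrix entries and $\alpha,\beta\in\{0,1,t\}$. So we can apply the section to all entries.

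(ii) Write both complexes as the sum of a complex with zero differential and a contractible one. All four components of the map lift, as in (i). Up to homotopy, the cone depends only on the component between the summands with zero differential. In suitable bases over $K$, this component is the sum of an identity map and a zero map. Lift the bases, and lift the component to the map with the same matrix.

(iii) By (i) and homotopy invariance, we can discard contractible summands and assume that the complexes over $\hat R$ are minimal. Choose bases. Write the differentials as $t\beta+t^2\beta'$ and the chain map as $f_0+tf_1+t^2f_2$, where the coefficients are maps between the graded $K$-vector spaces $X_0=X/t$ and $Y_0=Y/t$. Then
\[ \beta^2=0,\qquad \beta f_0=f_0\beta,\qquad \beta f_1-f_1\beta=f_0\beta'-\beta'f_0. \]
So $A=\ker f_0$, $B=\im f_0$ and $D=\coker f_0$ are complexes under $\beta$, and $f_1$ induces a chain map $h:A\to D$. After a choice of graded splittings, $X_0=A\oplus B$ is the cone of a chain map $B[-1]\to A$, and $Y_0=B\oplus D$ is the cone of a chain map $D[-1]\to B$.

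Choose split lifts $\tilde A,\tilde B,\tilde D$. By (ii), all three chain maps have lifts with split cones. This gives split complexes $\tilde X_0=\tilde A\oplus\tilde B$ and $\tilde Y_0=\tilde B\oplus\tilde D$, a chain map $\tilde f_0:\tilde X_0\to\tilde B\to\tilde Y_0$, and a lift $\tilde h$ of $h$ with split cone.

Let $\tilde X$ and $\tilde Y$ be obtained by extending scalars to $\tilde R$ and multiplying the differentials by $t$. They are standard. Let $\tilde f_1$ be any graded lift of $f_1$ whose component $\tilde A\to\tilde D$ is $\tilde h$. Since $t^2=0$, the map $\tilde f=\tilde f_0+t\tilde f_1$ is a chain map.

In the cone of $\tilde f$, the component of the differential between the two copies of $\tilde B\otimes\tilde R$ is invertible, and all other components are divisible by $t$. Cancelling the invertible component changes the remaining ones by multiples of $t^2=0$. What is left is the cone of $\tilde h$, with scalars extended to $\tilde R$ and differential multiplied by $t$. This is standard, and therefore so is the cone of $\tilde f$.
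\end{proof}

\subsection{The equivalence}
Let $L_0$ be a ring. Suppose we are given a ring homomorphism $\hat\rho:L_0\to M_r(\hat R)$, with reduction $\rho:L_0\to M_r(R)$, and a map of $L_0$-bimodules
\[ \sigma:M_r(R)\longrightarrow L_0\qquad\text{with}\qquad\hat\rho\sigma=0. \]
Form the fibre product $\Gamma=L_0\times_{M_r(R)}M_r(\tilde R)$. The formulae
\[ j_0(x)=(0,\epsilon x),\qquad j_1(x)=(-\sigma(x),\epsilon x) \]
define injective maps of $\Gamma$-bimodules $j_0,j_1:M_r(R)\to\Gamma$. The cokernel of $j_0$ is $L_0$. Let $L_1$ be the ring $\coker j_1$.

\begin{theorem}\label{thm:comparison}
If $L_0$ and $L_1$ are quasi-Frobenius, then there is a triangle equivalence $\StMod L_0\simeq\StMod L_1$, which restricts to $\stmod L_0\simeq\stmod L_1$. It is $k$-linear if all the data are.
\end{theorem}
\begin{proof}
The map $\Gamma\to L_0\to M_r(\hat R)$ factors through $L_1$ as well, and
\[ \Gamma\cong L_i\times_{M_r(R)}M_r(\tilde R)\qquad(i=0,1). \]
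For a complex $P$ of free $\Gamma$-modules, put $P_i=P\otimes_\Gamma L_i$, $P_{\tilde R}=P\otimes_\Gamma\tilde R^r$ and $P_R=P\otimes_\Gamma R^r$. Looking at matrices, we see that to give $P$ is to give $P_i$ together with a lift of $P_i\otimes_{L_i}R^r$ to a complex of free $\tilde R$-modules. The same holds for chain maps. Call $P$ standard if $P_{\tilde R}$ is standard.

We first show that, for standard $P$, the complex $P_0$ is acyclic if and only if $P_1$ is. The complex $P_i$ is acyclic exactly when $j_i:P\otimes_\Gamma M_r(R)\to P$ is a quasi-isomorphism. Let $\kappa:P\to P\otimes_\Gamma M_r(\tilde R)$ be the natural map. Then $\kappa j_0=\kappa j_1$ is multiplication by $\epsilon$. This map is injective in cohomology, since every cocycle of $P_R$ lifts to a cocycle of $P_{\tilde R}$ by Proposition~\ref{prop:standard}(i). So if one of the maps $H^*(j_i)$ is bijective, then $H^*(\kappa)$ is injective, and therefore $H^*(j_0)=H^*(j_1)$. This proves the claim.

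Let $\mathcal S$ be the homotopy category of standard complexes $P$ with $P_0$ acyclic. We have functors
\[ \StMod L_0\xleftarrow{\ \pi_0\ }\mathcal S\xrightarrow{\ \pi_1\ }\StMod L_1,\qquad \pi_i(P)=P_i, \]
which commute with the shift. Both are essentially surjective by Proposition~\ref{prop:standard}(iii), because $L_i\to M_r(R)$ lifts to $M_r(\hat R)$. Both are full by Proposition~\ref{prop:standard}(i).

Next we show that they annihilate the same morphisms. Let $f:P\to Q$ be a chain map with $\pi_if=0$. After subtracting the boundary of a lifted homotopy, we have $f=j_i(x)$ for a chain map $x:P_R\to Q_R$. Now $P_R$ is a direct sum of complexes which occupy at most two adjacent degrees. Hence it is the sum of a complex bounded above and a complex bounded below. Accordingly $x=x'+x''$, where each of the chain maps $x'$ and $x''$ vanishes in some degree. By \S\ref{ss:tate}, both $j_i(x')$ and $j_i(x'')$ become null-homotopic over $L_{1-i}$. So $\pi_{1-i}f=0$.

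Thus $\pi_0$ and $\pi_1$ identify the two stable categories with the same quotient of $\mathcal S$, compatibly with the shift. By Proposition~\ref{prop:standard}(iii), any chain map between acyclic complexes of free $L_0$-modules lifts to a chain map in $\mathcal S$ whose cone lies in $\mathcal S$. Both functors preserve cones, so the equivalence takes distinguished triangles to distinguished triangles. Finally, lifting preserves the ranks of the free modules, which gives the statement about $\stmod$.
\end{proof}

\section{Exotic models}\label{sec:exotic}
\subsection{Arbitrary groups}
Let $W=W_2(k)$ be the ring of Witt vectors of length $2$. In Section~\ref{sec:comparison} take
\[ \tilde K=W,\quad\epsilon=p,\quad L_0=kG,\quad r=1,\quad\hat\rho=\varepsilon,\quad\sigma(c_0+c_1t)=c_0N. \]
We have $\hat\rho\sigma=0$ because $p$ divides $|G|$. The resulting ring is
\[ L_1=\{(a,w)\in kG\times W\mid\varepsilon(a)\equiv w\bmod p\}\big/\{(-cN,pc)\mid c\in k\}. \]
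It is a $W$-algebra of finite length and of characteristic $p^2$. It contains the augmentation ideal of $kG$ via $a\mapsto(a,0)$, and $L_1/pL_1=kG/kN$.

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
The map $\lambda_1(a,w)=w+p\lambda(a)$ is a $W$-linear form on $L_1$ which vanishes on commutators. It is non-degenerate. Indeed, if $(a,w)$ is orthogonal to the augmentation ideal, then $a\in kN$. We may then assume $a=0$, and $\lambda_1(0,w)=w$. Comparing lengths gives $L_1\cong\Hom_W(L_1,W)$, so $L_1$ is quasi-Frobenius. Theorem~\ref{thm:comparison} provides the triangle equivalences.

To distinguish the models, let $S$ be a Sylow $p$-subgroup of $G$ and put $s=|S|$. For a stable $\infty$-category $\mathcal X$, form the pullback
\[ \mathcal G(\mathcal X)=\operatorname{Fun}(\{1<\dots<s\},\mathcal X)\times_{\mathcal X^s}\mathcal X. \]
Here a diagram $Y_1\to\dots\to Y_s$ is sent to its $s$ successive cofibres, starting with $Y_1$, and $\mathcal X\to\mathcal X^s$ is the diagonal. If $\mathcal X$ is $k$-linear, then so is $\mathcal G(\mathcal X)$. It therefore suffices to find an object of $\mathcal G(\C(L_1))$ whose identity is not annihilated by $p$.

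Let $0=\mathfrak a_0\subset\dots\subset\mathfrak a_s=kS$ be a composition series. The right ideals $\mathfrak a_ikG$ with $i<s$ lie in the augmentation ideal, and $N\in\mathfrak a_{s-1}kG$. So they give a filtration of $L_1$ with $s$ subquotients, each isomorphic to $k\otimes_{kS}kG$. Let $P$ be a complete resolution of this module by finitely generated free $L_1$-modules. The horseshoe lemma gives an acyclic complex $Y$ with $\coker(Y^{-1}\to Y^0)=L_1$ and with a degreewise split filtration whose $s$ subquotients all equal $P$.

This is an object of $\mathcal G(\C(L_1))$. The complex of filtered endomorphisms of $Y$ maps onto $\End(P)^s$, so the homotopy pullback which computes the endomorphisms of this object is the strict pullback. It consists of the filtered endomorphisms of $Y$ which induce the same map on all subquotients. Suppose that $p=dh+hd$ for such an endomorphism $h$ of degree $-1$, and let $h_P$ be the induced map on $P$. Write $\tau=\lambda_1\circ\tr$ for the trace on finitely generated projective modules. We compute $\tau(dh|_{Y^0})$ in two ways.

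First, it equals $s\,\tau(dh_P|_{P^0})$. Modulo $p$, the form $\lambda_1$ is the augmentation $L_1\to k$. On $P\otimes_{L_1}k$ we have $dh_P=-h_Pd$, so $dh_P$ has square zero and trace zero there. Thus $\tau(dh_P|_{P^0})\in pW$. Since $p$ divides $s$, we get $\tau(dh|_{Y^0})=0$.

Second, $Y^0\cong B\oplus L_1$ with $B=dY^{-1}$. The map $dh$ has image in $B$ and is multiplication by $p$ on $B$. Hence
\[ \tau(dh|_{Y^0})=p\,\tau(\id_B)=p\,(s\rk P^0-1)\lambda_1(1)=-p\neq0. \]
This contradiction completes the proof.
\end{proof}

\begin{remark}
This proof works over any perfect field of characteristic $p$. Over $\mathbb F_p$, the ring $L_1$ is finite.
\end{remark}

\subsection{Linear models}
Let $r\in\{2,3\}$, let $q\geq3r$ be a power of $p$, and let $G\to C_q^r$ be surjective. We obtain a surjection
\[ \pi:kG\longrightarrow k[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q), \]
where $1+x_i$ generates the $i$-th factor. Let $\m=(x_1,\dots,x_r)$. Fix $\alpha_1,\dots,\alpha_r\in k$, and consider the field $K=k(u,v_1,\dots,v_r)$ with the derivations
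\[ \partial_1=u\frac{\partial}{\partial u},\qquad \partial_2=\sum_i\alpha_iv_i\frac{\partial}{\partial v_i}. \]
Let $\tilde K=K\oplus K\epsilon$ be the square-zero extension of $K$ given by the Hochschild cocycle $(a,b)\mapsto\partial_1(a)\partial_2(b)$. It is a $k$-algebra. We let the derivations act on matrices over $R$ coefficientwise.

Let $\Theta$ be the $r\times r$ matrix with $\Theta e_i=e_{i+1}$ for $i<r$ and $\Theta e_r=ut\,e_1$, so that $\Theta^r=ut$. Since $q\geq3r$, the assignment $x_i\mapsto v_i\Theta$ defines $\hat\rho:kG\to M_r(\hat R)$. Choose a $k$-linear map $\ell:R\to k$ which sends a polynomial in $t,u,v_1,\dots,v_r$ to its coefficient of $tuv_1\cdots v_r$. Define $\sigma:M_r(R)\to kG$ by
\[ \lambda(\sigma(x)c)=\ell\bigl(\tr(x\rho(c))\bigr)\qquad\text{for all }c\in kG. \]
This is a bimodule map, because $\lambda$ and $\tr$ vanish on commutators.

\begin{proposition}\label{prop:star}
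The formula $a*b=ab+\sigma\bigl(\partial_1\rho(a)\,\partial_2\rho(b)\bigr)$ defines a Frobenius algebra $L_1=(kG,*)$, and $\C(L_1)$ is a linear model of $\stmod kG$. If $\pi(a),\pi(b),\pi(c)$ are monomials, then
\begin{equation}\label{eq:star}
\lambda\bigl((a*b-ab)c\bigr)=
\begin{cases}
\deg\pi(a)\cdot\sum_{x_i\mid\pi(b)}\alpha_i&\text{if }\pi(abc)=x_1\cdots x_r,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
The map $\rho$ annihilates $\mathfrak a=\pi^{-1}(\m^{2r})$, so $\im\sigma\subset\mathfrak a^\perp$. The ideal $\pi(\mathfrak a^\perp)$ annihilates $\m^{2r}$, so it lies in $\m^{r(q-3)+1}\subset\m^{3r}$. Hence $\hat\rho(\mathfrak a^\perp)=0$, and in particular $\hat\rho\sigma=0$.

The map $(a,\rho(a)+x\epsilon)\mapsto a+\sigma(x)$ identifies the ring $L_1$ of Section~\ref{sec:comparison} with $(kG,*)$. Suppose that $\lambda(a*b)=0$ for all $b$. Taking $b\in\mathfrak a$ gives $a\in\mathfrak a^\perp$. Then $\rho(a)=0$, so $a*b=ab$ for all $b$, and $a=0$. Thus $L_1$ is Frobenius, and Theorem~\ref{thm:comparison} applies.

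The left hand side of \eqref{eq:star} is $\ell\tr\bigl(\partial_1\rho(a)\,\partial_2\rho(b)\,\rho(c)\bigr)$. The powers of the $v_i$ show that it vanishes unless $\pi(abc)=x_1\cdots x_r$. In that case the formula follows from
\[ \tr\bigl(\partial_1(\Theta^i)\Theta^{r-i}\bigr)=i\tr\bigl(\partial_1(\Theta)\Theta^{r-1}\bigr)=i\,ut.\qedhere \]
\end{proof}

We separate the models by Hochschild homology. The number in the next proposition is known as an invariant of stable equivalences of Morita type \cite{lzz}.

\begin{proposition}\label{prop:hh}
Let $L$ be a finite-dimensional self-injective $k$-algebra, and let $c(L)$ be the rank over $k$ of its Cartan matrix. Then
\[ \dim\HH_1(\C(L))=\dim L/[L,L]-c(L). \]
\end{proposition}
\begin{proof}
Hochschild homology is Morita invariant and takes dg quotients to long exact sequences \cite{keller}. So we have an exact sequence
\[ \HH_1(\D(L))\to\HH_1(\C(L))\to L/[L,L]\to\HH_0(\D(L)). \]
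The category $\D(L)$ is generated by the simple modules $S_i$. The normalized Hochschild complex of their minimal model lies in non-negative cohomological degrees. Therefore $\HH_1(\D(L))=0$, and the classes $[\id_{S_i}]\in\HH_0(\D(L))$ are linearly independent.

The class of an endomorphism in $\HH_0(\D(L))$ is additive along invariant filtrations. Using radical filtrations, we see that the last map annihilates the radical of $L$. It sends a primitive idempotent $e$ to $\sum_i[eL:S_i]\,[\id_{S_i}]$. So its rank is $c(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
Take $r=2$ and $(\alpha_1,\alpha_2)=(0,1)$. By \eqref{eq:star},
\[ a*b=ab+\xi_1(a)\xi_2(b)N, \]
where $\xi_i(a)$ is the coefficient of $x_i$ in $\pi(a)$. So $kG$ and $L_1$ are square-zero extensions of the same algebra $kG/kN$ by the same simple bimodule, and they have the same Cartan matrix.

By hypothesis, $x_1$ and $x_2$ have commuting preimages $a,b\in kG$. Then $a*b-b*a=N$. On the other hand, $N\notin[kG,kG]$ because $\lambda(N)=1$. Proposition~\ref{prop:hh} gives
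\[ \dim\HH_1(\C(L_1))=\dim\HH_1(\C(kG))-1.\qedhere \]
\end{proof}

\begin{remark}
Let $p=2$ and $G=C_8\times C_8$, and let $M$ be as in Corollary~\ref{cor:gamma}. The two linear models give two canonical classes on the algebra $\Tate{}^*_{kG}(M,M)$. By the corollary they are different. They have the same image in $\Ext^{3,-1}(X,X)$ for every graded module $X$, since that image depends only on the triangulated category $\StMod kG$. So the part of the canonical class which no module detects, first observed for groups in \cite{langer}, is here precisely what distinguishes the models.
\end{remark}

\subsection{An infinite family}
Let $G=C_q^3$ with $q\geq9$. For $\mu\in k$, let $L(\mu)$ be the algebra of Proposition~\ref{prop:star} with $r=3$ and $(\alpha_1,\alpha_2,\alpha_3)=(0,1,\mu)$.

\begin{proposition}\label{prop:family}
For each $\mu$ there are at most six values $\nu$ with $L(\mu)\cong L(\nu)$.
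\end{proposition}
\begin{proof}
By \eqref{eq:star}, the element $a*b-ab$ annihilates $\m^2$, so it lies in $\m^4$, and it vanishes for $a\in\m^3$. Hence $L(\mu)$ is local with radical $\m$, and $\m*\m=\m^2$. As it is Frobenius, its socle is $kN$. For $a,b,c\in\m$, formula \eqref{eq:star} gives
\[ (a*b-b*a)*c=\det(\bar a,\bar b,\Delta_\mu\bar c)\,N,\qquad \Delta_\mu=\operatorname{diag}(\mu-1,-\mu,1), \]
where bars denote classes in $\m/\m^2$, written in the basis $x_1,x_2,x_3$. So if $L(\mu)\cong L(\nu)$, then $\Delta_\nu$ is conjugate to a non-zero multiple of $\Delta_\mu$. Each of the six ways of matching the eigenvalues allows at most one value of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(ii)]
By Propositions~\ref{prop:star} and~\ref{prop:family}, it suffices to show that a quasi-equivalence $\C(L(\mu))\simeq\C(L(\nu))$ forces $L(\mu)\cong L(\nu)$.

A finitely generated module over a $p$-group whose stable endomorphism ring is $k$ is endotrivial \cite{carlson}. For an abelian $p$-group, every endotrivial module is stably a shift of $k$ \cite{dade}. So any two objects of $\stmod kG$ with endomorphism ring $k$ are shifts of each other. The same holds in the equivalent category $\stmod L(\nu)$. After a shift, our quasi-equivalence therefore takes the simple module $k$ to $k$.

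The two endomorphism dgas of $k$ then have isomorphic minimal models. By \S\ref{ss:ainfty}, their non-negative parts are isomorphic too. These are minimal models for the endomorphisms of $k$ in $\D(L(\mu))$ and $\D(L(\nu))$, since the quotient functors induce isomorphisms in non-negative degrees. As $k$ generates both bounded derived categories, we obtain an equivalence between them which preserves $k$. It preserves the closure of $k$ under extensions, which is the category of finitely generated modules. So the local algebras $L(\mu)$ and $L(\nu)$ are Morita equivalent, and hence isomorphic.
\end{proof}

\end{document}
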